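\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsthm,mathtools,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Skyrme soliton resolution by characteristics]{Soliton resolution for the corotational Skyrme model by integration along characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Jeong's theorem that every finite-energy corotational solution of the classical Skyrme model scatters to the Skyrmion of its degree. We also prove the two results on which the statement rests: (i) each degree contains exactly one Skyrmion, and (ii) the flow is globally well-posed in the energy space. The main idea is to write the equation as a scalar transport equation on the line and to integrate it from spatial infinity. Compactness then follows from dominated convergence, and rigidity from Gronwall's inequality.
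\end{abstract}
\maketitle

\section{Introduction}

\subsection{The classical Skyrme model}
This paper concerns the long-time dynamics of Skyrme's field theory \cite{Skyrme61}, in which a baryon is a topologically nontrivial map $\Psi:\R^{1+3}\to\mathbb S^3$. The action is
\[
 \int_{\R^{1+3}}\Bigl[\frac12\langle\partial_\alpha\Psi,\partial^\alpha\Psi\rangle
 +\frac14\Bigl(\langle\partial_\alpha\Psi,\partial^\alpha\Psi\rangle^2
 -\langle\partial_\alpha\Psi,\partial_\beta\Psi\rangle
  \langle\partial^\alpha\Psi,\partial^\beta\Psi\rangle\Bigr)\Bigr]dt\,dx.
\]
The quadratic term alone gives the wave map equation, which in three dimensions has no solitons and develops singularities \cite{Shatah88}. The quartic term penalizes concentration. It allows static solutions of nonzero degree, the \emph{Skyrmions}.

\subsection{Corotational symmetry}
Let $\Psi=(\cos\psi,\frac xr\sin\psi)$, with $\psi=\psi(t,r)$ and $r=|x|$, and put
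\[
 h=h(r,\psi)=\sqrt{r^2+2\sin^2\psi}.
\]
The field equation becomes
\begin{equation}\label{eq:skyrme}
 \cS[\psi]\coloneqq\partial_t(h^2\psi_t)-\partial_r(h^2\psi_r)
 +\sin2\psi\Bigl(\psi_r^2-\psi_t^2+1+\frac{\sin^2\psi}{r^2}\Bigr)=0.
\end{equation}
The energy of $\bpsi=(\psi,\dot\psi)$ is $E(\bpsi)=\frac12\int_0^\infty|\Lambda(\bpsi)|^2dr$, where
\[
 \Lambda(\bpsi)=\Bigl(r\psi_r,\ r\dot\psi,\ \sqrt2\,\psi_r\sin\psi,\ \sqrt2\,\dot\psi\sin\psi,\ \sqrt2\sin\psi,\ \frac{\sin^2\psi}r\Bigr).
\]
Up to the symmetries $\psi\mapsto k\pi\pm\psi$, every finite-energy state lies in one of the sectors
\[
 \cE_{0,n}=\{\bpsi:E(\bpsi)<\infty,\ \psi(0)=0,\ \psi(\infty)=n\pi\},\qquad n=0,1,2,\dots,
\]
and $n$ is its degree. We give $\cE_{0,n}$ the metric $\|\Lambda(\bpsi)-\Lambda(\boldsymbol\varphi)\|_{L^2(dr)}$. The metric of \cite{Jeong26} omits the fifth entry of $\Lambda$, and is equivalent to ours by Hardy's inequality.

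A \emph{solution} on an interval $I$ is a pair $(\psi,\psi_t)\in C(I;\cE_{0,n})$ that satisfies \eqref{eq:skyrme} in distributions on $r>0$. Smooth test functions that are $O(r)$ at the origin, as used in \cite{Jeong26}, are then admissible too. Indeed, the energy makes every term integrable, and a cutoff at $r\sim\varepsilon$ produces an error $O(\iint_{r<2\varepsilon}h^2|\psi_r|)=o(1)$.

\subsection{Main results}
The three theorems below are due to Jeong \cite{Jeong26}. Our purpose is to give a simpler proof of the third, including everything that it needs from the first two.

Skyrmions were constructed by Kapitanski and Ladyzhenskaya \cite{KL83} and by McLeod and Troy \cite{MT91}. The latter authors also obtained uniqueness for $n\le1$.

\begin{thm}[Uniqueness of stationary solutions]\label{thm:stationary}
Each sector $\cE_{0,n}$, $n\ge0$, contains exactly one stationary solution $(Q_{0,n},0)$ of \eqref{eq:skyrme}.
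\end{thm}

The Cauchy problem was solved for small data by Geba, Nakanishi, and Rajeev \cite{GNR12}. Large regular data were treated by Li \cite{Li21} and by Geba and Grillakis \cite{GG18}. In fact finite energy is enough.

\begin{thm}[Global well-posedness]\label{thm:gwp}
Each datum in $\cE_{0,n}$ generates a unique solution of \eqref{eq:skyrme}. This solution exists for all $t\in\R$ and has constant energy. For each $T>0$, it depends continuously on the datum as an element of $C([-T,T];\cE_{0,n})$.
\end{thm}

Bizo\'n, Chmaj, and Rostworowski \cite{BCR07} predicted from numerical experiments that solutions relax to the Skyrmion. Linear stability in degree one was proved in \cite{CDSS17}. The full statement is as follows.

\begin{thm}[Stable soliton resolution]\label{thm:main}
Let $n\ge0$, and let $\bpsi$ be any solution of \eqref{eq:skyrme} with data in $\cE_{0,n}$. Then the equation
\begin{equation}\label{eq:linear}
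 \partial_t^2\psi_L-\partial_r^2\psi_L-\frac2r\partial_r\psi_L+\frac2{r^2}\psi_L=0
\end{equation}
has a finite-energy solution $\bpsi_L=(\psi_L,\partial_t\psi_L)$ for which
\begin{equation}\label{eq:resolution}
 \lim_{t\to+\infty}\|\bpsi(t)-(Q_{0,n},0)-\bpsi_L(t)\|_{\dot H^1(\R^3)\times L^2(\R^3)}=0.
\end{equation}
The energy in the region $r>R$ satisfies
\begin{equation}\label{eq:excess}
 \lim_{R\to\infty}\lim_{t\to+\infty}E(\bpsi(t);r>R)=E(\bpsi(0))-E(Q_{0,n},0).
\end{equation}
The same holds as $t\to-\infty$, with another solution of \eqref{eq:linear}.
\end{thm}

\subsection{Discussion of the results}

\begin{rem}[Method and novelty]
To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is that of \cite{Jeong26}. It follows the channel of energy method \cite{DKM13,KLS14,LR19,DY21}. There, compactness requires Strichartz estimates near the origin, and an exterior energy inequality with a dyadic iteration near infinity. Rigidity requires two further channel arguments, the construction of stationary tails, and a theorem on the radiation of compactly supported perturbations.

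We replace all of these steps by one exact formula, \eqref{eq:representation}. It writes the solution as free radiation plus an integral of the nonlinearity over larger radii. This integral has a square integrable majorant that does not depend on time, which gives compactness at the origin and at infinity together. In the large-time limit the formula becomes a Volterra equation in $r$, which gives rigidity.

The supporting results also become simpler. The local theory is a contraction in the energy space alone, so uniqueness is unconditional from the start. Energy conservation is checked directly, with no persistence of regularity. For stationary solutions we need neither an existence theorem nor asymptotic expansions. No result on wave equations or on Skyrmions is quoted in the proofs.
\end{rem}

\begin{rem}[Related work]
The change of unknown in Section~\ref{sec:transform} is Li's \cite{Li21}, in the form given to it by Jeong. Its coercivity, the quadratic and cubic bounds on the nonlinearity, and the energy identity \eqref{eq:energy-identity} are from \cite{Jeong26}, and we reprove them. The convexity argument in Section~\ref{sec:stationary} is also Jeong's. The inverse coordinates and the inequality $M\ge0$ used there are due to McLeod and Troy \cite{MT91}.

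The map $U$ of Section~\ref{sec:translation} is the radial five-dimensional case of the Lax--Phillips translation representation \cite{LP67}. Its even and odd parts are, up to a sign and a factor of $r$, the derivatives of the projection coefficients in \cite{KLS14}. Lemma~\ref{lem:duhamel} is essentially a dual form of the radial endpoint estimate of Klainerman and Machedon \cite{KM93}.

The idea of showing that limit trajectories are stationary by treating the space variable as the evolution variable is due to Komech \cite{Komech99}; see also \cite{KK20}. He used it for one-dimensional waves with a compactly supported nonlinearity. Here one must also exclude the nonradiative tail $t/r$, as in \cite{KLS14,LR19,Jeong26}. Nonlinear versions of such tails are studied in \cite{CDKM22}.
\end{rem}

\subsection{Notation}
We fix $n$ and a smooth function $\phi$ with $\phi=0$ for $r\le1$ and $\phi=n\pi$ for $r\ge2$. Implicit constants may depend on $\phi$. The norms $\|\cdot\|_p$ and the pairing $\langle\cdot,\cdot\rangle$ refer to $(0,\infty)$ with the measure $dr$. We use the operators
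\[
 Pg(r)=\frac1r\int_0^rg(\rho)\,d\rho,\qquad P^*g(r)=\int_r^\infty g(\rho)\frac{d\rho}\rho,\qquad
 A=1-P^*,\qquad D=\partial_r+\frac1r.
\]
Hardy's inequality says that $P$ and $P^*$ are bounded on $L^2$. Also $\|P^*g\|_1\le\|g\|_1$.

Let $\cH$ be the space of pairs $\bv=(v,\dot v)$ with $v_r,\dot v\in L^2$ and $v(0)=0$, normed by
\[
 \|\bv\|_{\cH}^2=\int_0^\infty\Bigl(v_r^2+\frac{2v^2}{r^2}+\dot v^2\Bigr)dr.
\]
The middle term is controlled by the first, since $v/r=Pv_r$. Pairs of functions in $C_c^\infty(0,\infty)$ are dense in $\cH$, and
\begin{equation}\label{eq:pointwise}
 |v(r)|\le r^{1/2}\|\bv\|_{\cH}.
\end{equation}
Symbols such as $\cH(r<R)$ indicate a restricted range of integration.

\subsection{Outline of the proof}\mbox{}

\smallskip\noindent
\emph{1. Uniqueness of stationary solutions} (Section~\ref{sec:stationary}).
Three Pohozaev identities show that a stationary profile is increasing, and that its inverse stays in a region where the energy density is strictly convex. The same identities control the boundary terms that arise when two profiles are compared.

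\smallskip\noindent
\emph{2. Global well-posedness} (Section~\ref{sec:gwp}).
The function $v=\int_\phi^\psi h(r,s)\,ds$ solves $v_{tt}-v_{rr}+2v/r^2=N(r,v)$. In turn, $\Phi(t,\pm r)=Av_t\pm Dv$ solves
\[
 \Phi_t-\Phi_x=f,\qquad f=AN(r,v),\qquad |f|\lesssim\min\{r^{-1},r^{-5/2}\},\qquad r=|x|.
\]
We solve this equation by iteration in $C_tL^2_x$.

\smallskip\noindent
\emph{3. Soliton resolution} (Sections~\ref{sec:radiation} and~\ref{sec:rigidity}).
We follow the characteristics to the past when $x>0$ and to the future when $x<0$, so that they never meet the origin. The contribution of $f$ is then $O(|\log r|)$ near zero and $O(r^{-3/2})$ near infinity. Dominated convergence gives strong limits, modulo a free wave, along sequences $t_j\to\infty$. Any limit has a tail $\ell(t)/r$ with $\ell$ bounded and $\ell''=0$, so $\ell$ is constant. The weighted oscillation in time of the limit then obeys $m(r)\lesssim\int_r^\infty m(\rho)\rho^{-2}d\rho$, and hence vanishes.

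\section{Uniqueness of stationary solutions}\label{sec:stationary}

In this section we prove the uniqueness part of Theorem~\ref{thm:stationary}. Existence will come from the dynamics in Section~\ref{sec:completion}.

Let $(Q,0)\in\cE_{0,n}$ be stationary, and put $b=\sin^2Q/r^2$. The equation reads
\begin{equation}\label{eq:ode}
 (h^2Q')'=\sin2Q\,(Q'^2+1+b).
\end{equation}
The right side is locally integrable, so $Q'$ is continuous, and then $Q$ is smooth on $(0,\infty)$. Define
\[
 M=\frac{r^2}2(1+2b)(Q'^2-\kappa),\qquad \kappa=\frac{2b+b^2}{1+2b}.
\]
Note that $b/2\le\kappa\le2b$, and that $\kappa$ is a convex combination of $1$ and $b^2$. Multiplying \eqref{eq:ode} by $Q'$ gives the first of the following identities, and the other two follow from it:
\begin{equation}\label{eq:pohozaev}
\begin{gathered}
 M'=r(b^2-Q'^2),\qquad (r^2M)'=2r^3b(Q'^2-1),\\
 (rM)'=\frac{r^2}2\bigl[(2b-1)Q'^2+b(b-2)\bigr].
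\end{gathered}
\end{equation}
Both $|M|$ and $|(rM)'|$ are bounded by the energy density $\frac{r^2}2(1+2b)(Q'^2+\kappa)$, so both are integrable. Therefore
\begin{equation}\label{eq:ends}
 rM\to0\qquad\text{as }r\to0\text{ and as }r\to\infty.
\end{equation}

\begin{lem}[Stationary profiles]\label{lem:profiles}
If $n=0$, then $Q\equiv0$. If $n\ge1$, then
\begin{equation}\label{eq:profile}
 Q'>0,\qquad \sin^2Q\le2(rQ')^2,\qquad (rM)^2\lesssim Q\,(n\pi-Q).
\end{equation}
\end{lem}

\begin{proof}
\underline{Step 1}: $M\ge0$.
Suppose that $M(r_0)<0$, and let $(r_1,r_2)$ be the component of $\{M<0\}$ containing $r_0$. On this interval, $Q'^2<\kappa\le\max\{1,b^2\}$. At any of its points where $b=1$ we thus have $|Q'|<1$, and so $r^2b'=Q'\sin2Q-2r<0$. Hence $b$ can cross the value $1$ only downwards.

If $b(r_0)\le1$, then $b\le1$ and $Q'^2<1$ on $[r_0,r_2)$. By \eqref{eq:pohozaev}, $r^2M$ is nonincreasing there, so $r_2=\infty$. But for $r\ge2$ we have $b<1/2$, so $rM$ is nonincreasing. As it is negative, this contradicts \eqref{eq:ends}.

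If $b(r_0)>1$, then $b>1$ and $Q'^2<b^2$ on $(r_1,r_0]$. Thus $M$ is increasing there, so $r_1=0$ and $M\le M(r_0)<0$ on $(0,r_0]$. Since $M\ge-\frac{r^2}2(2b+b^2)$, this forces $b\to\infty$ as $r\to0$. Then $rM$ is negative and nondecreasing near $0$, which again contradicts \eqref{eq:ends}.

\smallskip\noindent
\underline{Step 2}: Consequences.
We now have $Q'^2\ge\kappa\ge b/2$, which is the second inequality in \eqref{eq:profile}. At a zero of $Q'$ we would have $\sin Q=0$, and $Q$ would be constant by uniqueness for \eqref{eq:ode}. Hence $Q\equiv0$ if $n=0$, and $Q'>0$ if $n\ge1$.

Next, $(rQ')^2\le2M+r^2\kappa\le2M+2$, so $-M'\le rQ'^2\le Q'\sqrt{2M+2}$. Since $M(\infty)=0$, integration over $(r,\infty)$ gives
\[
 \sqrt{2M+2}\le\sqrt2+n\pi-Q.
\]
Thus $M\lesssim n\pi-Q$ and $rQ'\lesssim1$. It follows that $(r^2M)'\le2rQ'^2\lesssim Q'$, and so $r^2M\lesssim Q$. The product of the bounds on $M$ and $r^2M$ is the last inequality in \eqref{eq:profile}.
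\end{proof}

For $n\ge1$, let $x(\theta)=\log Q^{-1}(\theta)$ for $0<\theta<n\pi$, so that $x'=1/(rQ')$. The energy equals $\int_0^{n\pi}L(\theta,x,x')\,d\theta$, where
\[
 L(\theta,x,y)=\frac{e^x}2\Bigl(\frac1y+2ay\Bigr)+ae^{-x}\Bigl(\frac1y+\frac{ay}2\Bigr),\qquad a=\sin^2\theta.
\]
By \eqref{eq:profile}, the point $(x,x')$ lies in the convex set $\Sigma_\theta=\{(x,y):y>0,\ ay^2\le2\}$.

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:stationary}]
We may assume $n\ge1$. The function $e^{\pm x}(1/y+cy)$, with $c\ge0$ and $y>0$, has a positive second derivative in $x$. Its Hessian determinant is
\[
 e^{\pm2x}y^{-4}\bigl[1+cy^2(4-cy^2)\bigr],
\]
which is positive if $cy^2\le4$. Taking $c=2a$ and $c=a/2$, we see that $L(\theta,\cdot,\cdot)$ is strictly convex on $\Sigma_\theta$.

Along an inverse profile, substitution and \eqref{eq:pohozaev} give $L_y=-rM$ and $L_x=-(rM)'/Q'$. In particular $\frac d{d\theta}L_y=L_x$. Given two inverse profiles $x_1,x_2$, write $L_x^i,L_y^i$ for the values along $x_i$, and set $W=(x_1-x_2)(L_y^1-L_y^2)$. Then
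\[
 W'=(x_1-x_2)(L_x^1-L_x^2)+(x_1'-x_2')(L_y^1-L_y^2)\ge0
\]
by convexity, with strict inequality wherever $x_1\ne x_2$.

Let $\delta=\min\{\theta,n\pi-\theta\}$ tend to zero. The bound $0<x_i'\le\sqrt2/|\sin\theta|$ gives $x_i=O(|\log\delta|)$, and \eqref{eq:profile} gives $L_y^i=O(\delta^{1/2})$. So $W$ tends to zero at both endpoints. Therefore $W\equiv0$ and $x_1=x_2$.
\end{proof}

\section{Global well-posedness}\label{sec:gwp}

We reduce \eqref{eq:skyrme} first to a semilinear wave equation and then to a transport equation. We then prove Theorem~\ref{thm:gwp}.

\subsection{Nonlinear transform}\label{sec:transform}
To $\bpsi=(\psi,\dot\psi)$ we associate $\bv=(v,\dot v)$ by
\begin{equation}\label{eq:transform}
 v=\int_{\phi(r)}^\psi h(r,s)\,ds,\qquad \dot v=h(r,\psi)\dot\psi.
\end{equation}
For each $r>0$, the map $\psi\mapsto v$ is a diffeomorphism of $\R$. From $r\le h$ and $|\sin2s|\le\sqrt2\,h(r,s)$ we get
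\begin{equation}\label{eq:angle}
 |\psi-\phi|\le|v|/r,\qquad |\sin^2\psi-\sin^2\phi|\le\sqrt2\,|v|.
\end{equation}
Differentiation gives
\begin{equation}\label{eq:vr}
 v_r=h(r,\psi)\psi_r-h(r,\phi)\phi'+\int_\phi^\psi\frac r{h(r,s)}\,ds.
\end{equation}

\begin{prop}[Nonlinear transform]\label{prop:transform}
The map $\bpsi\mapsto\bv$ is a homeomorphism of $\cE_{0,n}$ onto $\cH$, and $\|\bv\|_{\cH}^2\lesssim1+E(\bpsi)$. Moreover, if $\bv_j\to\bv$ in $\cH(r<R)$, then $\Lambda(\bpsi_j)\to\Lambda(\bpsi)$ in $L^2(0,R)$.
\end{prop}

\begin{proof}
By \eqref{eq:transform}--\eqref{eq:vr}, we have the pointwise bounds
\begin{equation}\label{eq:domination}
\begin{aligned}
 |v_r|+|\dot v|&\lesssim|\Lambda(\bpsi)|+|\psi-\phi|+\one_{[1,2]},\\
 |\Lambda(\bpsi)|&\lesssim|v_r|+|\dot v|+|v|/r+\one_{[1,2]}.
\end{aligned}
\end{equation}
If $\bpsi\in\cE_{0,n}$, then $v(0)=0$ and $\psi-\phi=-P^*(r\psi_r-r\phi')\in L^2$. So $\bv\in\cH$, with the stated bound. Conversely, if $\bv\in\cH$, then $\bpsi$ has finite energy. By \eqref{eq:pointwise}, we have $|\psi-n\pi|\le|v|/r\to0$ as $r\to\infty$, and $|\int_0^\psi|\sin s|\,ds|\le|v|\to0$ as $r\to0$. Thus $\bpsi\in\cE_{0,n}$.

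Convergence in $\cE_{0,n}$ implies $L^2$ convergence of $(\Lambda(\bpsi),\psi-\phi)$, and convergence in $\cH$ is $L^2$ convergence of $(v_r,\dot v,v/r)$. A sequence that converges in $L^2$ has a subsequence that converges almost everywhere and has an $L^2$ majorant. So \eqref{eq:domination} and dominated convergence give continuity in both directions. The same argument on $(0,R)$ proves the last assertion.
\end{proof}

\begin{lem}[Nonlinear estimates]\label{lem:nonlinear}
There is a smooth function $N$ on $(0,\infty)\times\R$ such that $\bpsi$ solves \eqref{eq:skyrme} if and only if $\bv=(v,v_t)\in C(I;\cH)$ and
\begin{equation}\label{eq:wave}
 v_{tt}-v_{rr}+\frac2{r^2}v=N(r,v)
\end{equation}
in distributions on $r>0$. It satisfies
\begin{equation}\label{eq:N}
 |N(r,0)|\lesssim\one_{[1,2]},\qquad
 |N_v(r,v)|\lesssim\min\Bigl\{\frac{|v|}{r^2},\frac{v^2}{r^4}\Bigr\}+\one_{[1,2]}.
\end{equation}
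In particular, if $|v(r)|\le Kr^{1/2}$ for all $r$, then
\begin{equation}\label{eq:omega}
 |N_v(r,v)|\lesssim_Kr^{-3},\qquad |N(r,v)|+|AN(r,v)|\lesssim_K\omega(r)\coloneqq\min\{r^{-1},r^{-5/2}\}.
\end{equation}
\end{lem}

\begin{proof}
We have $h_\psi=\sin2\psi/h$, $h_r=r/h$, and $h_{rr}=2\sin^2\psi/h^3$. For smooth $\psi$, the chain rule therefore gives
\begin{equation}\label{eq:conjugation}
 \cS[\psi]=h(r,\psi)\Bigl(v_{tt}-v_{rr}+\frac2{r^2}v-N(r,v)\Bigr),
\end{equation}
where
\[
 N=\frac{2v}{r^2}-\int_\phi^\psi h_{rr}(r,s)\,ds-\frac{\sin2\psi}{h(r,\psi)}\Bigl(1+\frac{\sin^2\psi}{r^2}\Bigr)
 +\bigl(h(r,\phi)\phi'\bigr)'+h_r(r,\phi)\phi'.
\]
Test \eqref{eq:conjugation} with a function $\xi$ compactly supported in $r>0$, and integrate the second-order terms by parts once. Each term is then at most quadratic in the first derivatives of $(\psi,\xi)$. By mollification, the identity extends to $\psi,\xi\in C\cap H^1_{\rm loc}$. Multiplication by $h(r,\psi)$ is a bijection of this class of test functions, so the two equations are equivalent.

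The bound on $N(r,0)$ is clear from the formula. Put $a=\sin^2\psi$, $b=a/r^2$, and $q=1+2b$. Since $\partial_v=h^{-1}\partial_\psi$ and $h^2=r^2q$,
\[
 r^2N_v=2-\frac{2b}{q^2}-\frac{2(1-2a)(1+b)}q-\frac{4(1-a)b^2}{q^2}=a\Bigl(3+\frac1{q^2}\Bigr).
\]
Thus $0\le N_v\le4\sin^2\psi/r^2$, and \eqref{eq:N} follows from \eqref{eq:angle}. Finally, \eqref{eq:omega} follows from \eqref{eq:N} and $P^*\omega\lesssim\omega$.
\end{proof}

\subsection{Translation representation}\label{sec:translation}
For $\bv\in\cH$, define a function $U\bv$ on $\R$ by
\[
 U\bv(\pm r)=A\dot v(r)\pm Dv(r),\qquad r>0.
\]
From now on, source terms defined for $r>0$ are extended evenly to $\R$.

\begin{lem}[Translation representation]\label{lem:translation}\mbox{}
\begin{enumerate}
\item[(i)] The map $U:\cH\to L^2(\R)$ is bijective, and
\[
 \|U\bv\|_{L^2(\R)}^2=2\|\bv\|_{\cH}^2,\qquad \|\bv\|_{\cH(r<R)}\lesssim\|U\bv\|_{L^2(-R,R)}.
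\]
\item[(ii)] Let $0\in I$, $\bv\in C(I;\cH)$, and $g\in C(I;L^1)$. Put $\Phi=U\bv$ and $f=Ag$. Then $\dot v=v_t$ and $v_{tt}-v_{rr}+2v/r^2=g$ on $r>0$ if and only if
\begin{equation}\label{eq:transport}
 \Phi(t,y-t)=\Phi(0,y)+\int_0^tf(s,y-s)\,ds\qquad\text{for }t\in I\text{ and a.e. }y\in\R.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) The operators $PP^*$, $P^*P$, and $P+P^*$ all have the kernel $1/\max\{r,\rho\}$. This gives the classical fact that $A$ is unitary on $L^2$, with inverse $A^*=1-P$. Also $D^*D=-\partial_r^2+2/r^2$, so $\|\bv\|_{\cH}^2=\|Dv\|_2^2+\|\dot v\|_2^2$. This proves the norm identity. Given $p,z\in L^2$, the equations $A\dot v=p$ and $Dv=z$ are solved by
\begin{equation}\label{eq:inverse}
 \dot v=p-Pp,\qquad v(r)=\frac1r\int_0^r\rho z(\rho)\,d\rho.
\end{equation}
Since $|v|/r\le P|z|$ and $v_r=z-v/r$, Hardy's inequality gives $\bv\in\cH$ and the local bound.

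(ii) Formula \eqref{eq:transport} says that $\Phi_t-\Phi_x=f$ in distributions on $I\times\R$. Put $p=A\dot v$ and $z=Dv$. Testing with odd and with even functions splits this equation into
\begin{align*}
 \partial_t\langle z,\zeta\rangle&=-\langle p,\zeta'\rangle&&\text{for }\zeta\in H_0^1(0,\infty),\\
 \partial_t\langle p,\eta\rangle&=-\langle z,\eta'\rangle+\langle Ag,\eta\rangle&&\text{for }\eta\in H^1(0,\infty).
\end{align*}
We use the identities $\partial_rA=D$ and $DA^*=\partial_r$. The first equation says that $D$ annihilates $v(t)-v(0)-\int_0^t\dot v\,ds$. The kernel of $D$ is spanned by $1/r\notin L^2(0,1)$, so this is equivalent to $\dot v=v_t$. With $\xi=A^*\eta$, the second equation reads
\[
 \partial_t\langle\dot v,\xi\rangle=-\langle Dv,D\xi\rangle+\langle g,\xi\rangle.
\]
Here $\xi$ ranges exactly over $H_0^1(0,\infty)$, because $A^*\eta=r^{-1}\int_0^r\rho\eta'\,d\rho$ and $(A\xi)'=D\xi$. As $C_c^\infty(0,\infty)$ is dense in $H^1_0$, this is the wave equation on $r>0$.
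\end{proof}

By a \emph{free wave} we mean a solution with $g=0$. The lemma shows that these are the functions $\bv_L(t)=U^{-1}G(\cdot+t)$ with $G\in L^2(\R)$, and that
\begin{equation}\label{eq:local-decay}
 \lim_{t\to\infty}\|\bv_L(t)\|_{\cH(r<R)}=0\qquad\text{for every }R>0.
\end{equation}

\subsection{Global well-posedness}
For a continuous function $g$ on $(0,\infty)$, put
\[
 g^\sharp(r)=\sup_{\rho\ge r}|g(\rho)|,\qquad \|g\|_Y=\|g^\sharp\|_1,\qquad Bg=|g|+P^*|g|.
\]
Then $|Ag|\le Bg$. Since $P^*|g|$ is nonincreasing, we also have $\|Bg\|_Y\le2\|g\|_Y$.

\begin{lem}[Integration along characteristics]\label{lem:duhamel}
Let $f$ be continuous on $I\times(0,\infty)$, with $\|f(s)\|_Y\le\mu$ for $s\in I$. Then
\[
 \Bigl\|\int_I|f(s,y-s)|\,ds\Bigr\|_{L^2_y(\R)}\le4\mu|I|^{1/2}.
\]
\end{lem}

\begin{proof}
The function $k(s,x)=f(s)^\sharp(|x|)$ is nonincreasing in $|x|$, and $\int_\R k\,dx\le2\mu$. For every $y$, one of $|y-s|$ and $|y-s'|$ is at least $|s-s'|/2$. Hence
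\[
 \int_\R k(s,y-s)\,k(s',y-s')\,dy\le2\mu\bigl[k(s,\tfrac{s-s'}2)+k(s',\tfrac{s-s'}2)\bigr].
\]
The integral of the right side over $(s,s')\in I^2$ is at most $16\mu^2|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gwp}]
By Proposition~\ref{prop:transform} and Lemmas~\ref{lem:nonlinear} and~\ref{lem:translation}, we may work with \eqref{eq:transport}, where $\Phi=U\bv$ and $f=AN(r,v)$.

\smallskip\noindent
\underline{Step 1}: Local theory.
Integrating $\partial_r(v/r)$ from infinity gives $(v/r)^\sharp\le P^*|v_r-v/r|$, so $\|(v/r)^\sharp\|_2\lesssim\|v_r\|_2$. By \eqref{eq:N}, we have $N(\cdot,0)\in Y$ and
\[
 |N(r,v)-N(r,w)|\lesssim\Bigl(\frac{|v|}r+\frac{|w|}r+\one_{(0,2]}\Bigr)\frac{|v-w|}r.
\]
The Cauchy--Schwarz inequality now gives
\[
 \|N(r,v)-N(r,w)\|_Y\lesssim(1+\|v_r\|_2+\|w_r\|_2)\|v_r-w_r\|_2.
\]
By Lemma~\ref{lem:duhamel}, \eqref{eq:transport} is thus the fixed point equation of a contraction on a ball in $C([-T,T];L^2(\R))$, where $T$ depends only on a bound for $\|\bv(0)\|_{\cH}$. The same estimate gives uniqueness in $C(I;\cH)$ and locally Lipschitz dependence on $\bv(0)$.

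\smallskip\noindent
\underline{Step 2}: Energy identity.
Let $\cV(v)=\int_0^\infty\int_0^{v(r)}N(r,s)\,ds\,dr$. This functional is continuous on $\cH$ by \eqref{eq:pointwise}, \eqref{eq:omega}, and dominated convergence, since $r^{1/2}\omega\in L^1$. We claim that
\begin{equation}\label{eq:energy-identity}
 E(\bpsi)=E(\phi,0)+\tfrac12\|\bv\|_{\cH}^2-\cV(v).
\end{equation}
The kinetic terms agree, and by continuity we may assume $v\in C_c^\infty(0,\infty)$. Let $\psi_\lambda$ correspond to $\lambda v$, so that $\partial_\lambda\psi_\lambda=v/h$. The first variation of the static energy is $\cS$, so \eqref{eq:conjugation} gives
\[
 \frac d{d\lambda}E(\psi_\lambda,0)=\langle\cS[\psi_\lambda],v/h\rangle=\lambda\|Dv\|_2^2-\langle N(r,\lambda v),v\rangle.
\]
Integration over $0\le\lambda\le1$ proves \eqref{eq:energy-identity}.

\smallskip\noindent
\underline{Step 3}: Conservation.
Let $\bv$ be a solution on $[0,T]$, and abbreviate $N=N(r,v)$ and $p=Av_t$. By Lemma~\ref{lem:duhamel}, the function $\beta(y)=\int_0^TBN(s,y-s)\,ds$ is in $L^2(\R)$. By \eqref{eq:transport}, $|\Phi(s,y-s)|\le|\Phi(0,y)|+\beta(y)$. Hence $(BN)\Phi$ is integrable on $[0,T]\times\R$. Also $|v_t|\le|p|+P|p|$, so $\langle|N|,|v_t|\rangle\le\langle BN,|p|\rangle$, which is integrable in time. We may therefore differentiate $\Phi^2$ along almost every characteristic and apply Fubini's theorem:
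\[
 \Bigl[\tfrac12\|\bv\|_{\cH}^2\Bigr]_0^T=\frac12\int_0^T\!\!\int_\R f\Phi\,dx\,dt
 =\int_0^T\langle AN,p\rangle\,dt=\int_0^T\langle N,v_t\rangle\,dt=\Bigl[\cV(v)\Bigr]_0^T.
\]
So $E$ is conserved. By Proposition~\ref{prop:transform},
\begin{equation}\label{eq:uniform}
 \sup_t\|\bv(t)\|_{\cH}\le K,
\end{equation}
where $K$ depends only on $n$ and the energy. Step~1 can thus be iterated with a fixed time step, which gives global existence and continuous dependence.
\end{proof}

\section{Compactness and radiation}\label{sec:radiation}

Fix a global solution $\bv$ of \eqref{eq:wave}, and let $\Phi=U\bv$ and $f=AN(r,v)$. Constants may now depend on the bound $K$ in \eqref{eq:uniform}. Define
\[
 Jf(t,\pm r)=\pm\int_0^\infty f(t\mp s,r+s)\,ds,\qquad r>0.
\]
By \eqref{eq:pointwise} and \eqref{eq:omega}, uniformly in $t$,
\begin{equation}\label{eq:majorant}
 |Jf(t,\pm r)|\lesssim\int_r^\infty\omega(\rho)\,d\rho=
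 \begin{cases}\frac23+\log\frac1r,&r\le1,\\[2pt] \frac23r^{-3/2},&r\ge1.\end{cases}
\end{equation}
The right side is square integrable.

\begin{prop}[Radiation]\label{prop:radiation}
There is a free wave $\bv_L$ such that
\[
 \lim_{t\to+\infty}\|U(\bv-\bv_L)(t)-Jf(t)\|_{L^2(\R)}=0.
\]
\end{prop}

\begin{proof}
For almost every $y$, the function $s\mapsto f(s,y-s)$ is locally integrable by Lemma~\ref{lem:duhamel}, and it is integrable at infinity by \eqref{eq:omega}. Set
\[
 G_\pm(y)=\Phi(0,y)+\int_0^{\pm\infty}f(s,y-s)\,ds.
\]
By \eqref{eq:transport}, $G_\pm(y)$ is almost everywhere the limit of $\Phi(j,y-j)$ as the integer $j$ tends to $\pm\infty$. So $G_\pm\in L^2(\R)$ by \eqref{eq:uniform} and Fatou's lemma. Now rewrite \eqref{eq:transport} in terms of $G_-$ when $y>t$, and in terms of $G_+$ when $y<t$. The result is
\begin{equation}\label{eq:representation}
 \Phi(t,\pm r)=G_\mp(t\pm r)+Jf(t,\pm r).
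\end{equation}
Let $\bv_L(t)=U^{-1}G_+(\cdot+t)$. The norm in the statement then equals $\|G_--G_+\|_{L^2(t,\infty)}$, which tends to zero.
\end{proof}

\begin{prop}[Compactness]\label{prop:compactness}
Let $t_j\to+\infty$. Along a subsequence, $v(t_j+t,r)$ converges locally uniformly on $\R\times(0,\infty)$ to a continuous distributional solution $v_*$ of \eqref{eq:wave}, with $|v_*|\le Kr^{1/2}$. Put $f_*=AN(r,v_*)$. Then, for every $t\in\R$,
\begin{equation}\label{eq:strong}
 U(\bv-\bv_L)(t_j+t)\to Jf_*(t)\quad\text{in }L^2(\R),
\end{equation}
and
\begin{equation}\label{eq:volterra}
 Dv_*(t,r)=\frac12\int_0^\infty\bigl[f_*(t-s,r+s)+f_*(t+s,r+s)\bigr]ds.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:uniform}, we have $|v(t,r)-v(t,r')|\le K|r-r'|^{1/2}$ and
\[
 \|v(t)-v(t')\|_\infty^2\le2\|v(t)-v(t')\|_2\|v_r(t)-v_r(t')\|_2\le4K^2|t-t'|.
\]
The Arzel\`a--Ascoli theorem gives $v_*$, and \eqref{eq:wave} passes to the limit. By \eqref{eq:omega} and dominated convergence, first $f(t_j+\cdot)\to f_*$ and then $Jf(t_j+\cdot)\to Jf_*$ pointwise for $r>0$. By \eqref{eq:majorant}, the latter convergence also holds in $L^2(\R)$ at each time. Proposition~\ref{prop:radiation} now gives \eqref{eq:strong}.

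Taking odd parts in \eqref{eq:strong}, we find that $D(v-v_L)(t_j+t)$ converges to the right side of \eqref{eq:volterra}. By \eqref{eq:local-decay}, it also converges to $Dv_*(t)$ in distributions.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

We show that the limits found in Section~\ref{sec:radiation} are stationary, and then conclude.

\begin{prop}[Rigidity]\label{prop:rigidity}
Let $v_*$ be a continuous distributional solution of \eqref{eq:wave} on $\R\times(0,\infty)$ that satisfies $|v_*|\le Kr^{1/2}$ and \eqref{eq:volterra}. Then $v_*$ does not depend on $t$.
\end{prop}

\begin{proof}
Write $z=Dv_*$, so that $rv_*=\int_0^r\rho z\,d\rho$. All bounds below are uniform in $t\in\R$.

\smallskip\noindent
\underline{Step 1}: The tail.
By \eqref{eq:omega} and \eqref{eq:volterra}, $|z|\lesssim r^{-3/2}$, and hence $|v_*|\lesssim r^{-1/2}$. For $r>2$, \eqref{eq:N} now gives $|N(r,v_*)|\lesssim|v_*|^3r^{-4}\lesssim r^{-11/2}$. The same bound follows for $f_*$, so \eqref{eq:volterra} gives $|z|\lesssim r^{-9/2}$ for $r>2$. Therefore $rv_*$ is bounded, and
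\begin{equation}\label{eq:tail}
 rv_*(t,r)=\ell(t)-\int_r^\infty\rho z(t,\rho)\,d\rho=\ell(t)+O(r^{-5/2})
\end{equation}
for a bounded function $\ell$.

\smallskip\noindent
\underline{Step 2}: The tail is constant.
Equation \eqref{eq:wave} can be written as
\[
 \partial_t^2(rv_*)=\partial_r(rz)-2z+rN(r,v_*).
\]
Integrate in $r$ against $\zeta(r-R)$, where $\zeta\in C_c^\infty(0,1)$ and $\int\zeta=1$. By Step~1, the right side contributes $O(R^{-7/2})$. Letting $R\to\infty$ and using \eqref{eq:tail}, we obtain $\ell''=0$ in distributions. Since $\ell$ is bounded on $\R$, it is constant.

\smallskip\noindent
\underline{Step 3}: Gronwall's inequality.
Write $\osc g(r)=\sup_{t,t'}|g(t,r)-g(t',r)|$, and let
\[
 m(r)=\sup_{\rho\ge r}\ \rho\osc v_*(\rho).
\]
This function is bounded and nonincreasing. The bound $|N_v|\lesssim r^{-3}$, the definition of $A$, and \eqref{eq:volterra} give in turn
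\[
 \osc N(r,v_*)\lesssim\frac{m(r)}{r^4},\qquad \osc f_*(r)\lesssim\frac{m(r)}{r^4},\qquad \osc z(r)\lesssim\frac{m(r)}{r^3}
\]
for all $r>0$. Since $\ell$ is constant, \eqref{eq:tail} yields
\[
 m(r)\le C\int_r^\infty m(\rho)\frac{d\rho}{\rho^2}.
\]
Iterating $k$ times gives $m(r)\le\|m\|_\infty(C/r)^k/k!$. Hence $m\equiv0$.
\end{proof}

\subsection{Proof of soliton resolution}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of existence in Theorem~\ref{thm:stationary}]
Let $\bv$ be the transform of $\bpsi$, and let $\bv_L$ be given by Proposition~\ref{prop:radiation}. Take any sequence $t_j\to+\infty$, and a limit $v_*$ as in Proposition~\ref{prop:compactness}. By Proposition~\ref{prop:rigidity}, $v_*$ and $f_*$ do not depend on $t$. Thus $Jf_*(\pm r)=\pm Dv_*(r)$, by \eqref{eq:volterra}. In view of \eqref{eq:inverse}, this means that $(v_*,0)\in\cH$ and $Jf_*=U(v_*,0)$.

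By Lemma~\ref{lem:nonlinear}, $(v_*,0)$ is the transform of a stationary solution in $\cE_{0,n}$. Starting from the datum $(\phi,0)$, for example, we see that a stationary solution exists. With Section~\ref{sec:stationary}, this completes the proof of Theorem~\ref{thm:stationary}.

Let $\bv_Q$ be the transform of $\bQ=(Q_{0,n},0)$. By uniqueness, $(v_*,0)=\bv_Q$ for every sequence $t_j$. So \eqref{eq:strong} gives
\begin{equation}\label{eq:v-resolution}
 \lim_{t\to+\infty}\|\bv(t)-\bv_Q-\bv_L(t)\|_{\cH}=0.
\end{equation}

It remains to return to $\bpsi$. Put $X=\dot H^1(\R^3)\times L^2(\R^3)$. On radial functions, the norm of $X$ is a constant multiple of $\|(r\psi_r,r\dot\psi)\|_2$. Division by $r$ is bounded from $\cH$ to $X$, also on any restricted range of $r$, and $\bpsi_L=\bv_L/r$ is a finite-energy solution of \eqref{eq:linear}.

Fix $R\ge2$. By \eqref{eq:local-decay}, \eqref{eq:v-resolution}, and Proposition~\ref{prop:transform}, as $t\to+\infty$,
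\begin{equation}\label{eq:interior}
 \Lambda(\bpsi(t))\to\Lambda(\bQ)\ \text{ in }L^2(0,R),\qquad \|\bpsi_L(t)\|_{X(r<R)}\to0.
\end{equation}
For $r>R$, we insert $r/h=1+O(r^{-2})$ into \eqref{eq:transform} and \eqref{eq:vr}, and find
\[
 |r\psi_r-r\partial_r(v/r)|+|r\dot\psi-\dot v|\lesssim r^{-2}\bigl(|v_r|+|v|/r+|\dot v|\bigr).
\]
We apply this bound to $\bpsi(t)$ and to $\bQ$. Together with \eqref{eq:v-resolution} and \eqref{eq:interior}, it gives
\[
 \limsup_{t\to+\infty}\|\bpsi(t)-\bQ-\bpsi_L(t)\|_X\lesssim R^{-2}.
\]
Letting $R\to\infty$ proves \eqref{eq:resolution}. By \eqref{eq:interior} and conservation of energy, $E(\bpsi(t);r>R)$ tends to $E(\bpsi(0))-E(\bQ;r<R)$, and \eqref{eq:excess} follows. The statement for $t\to-\infty$ is obtained by applying the result to $\psi(-t,r)$.
\end{proof}

\end{document}
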